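\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[The divisor function series of Erd\H{o}s and Kac]{A short proof of irrationality for the divisor function series of Erd\H{o}s and Kac}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_k(n)=\sum_{d\mid n}d^k$. A conjecture of Erd\H{o}s and Kac asserts that $\alpha_k=\sum_{n\geq 1}\frac{\sigma_k(n)}{n!}$ is irrational for each $k\geq 1$. Pratt established the case $k=4$ by means of sieves and exponential sums. We give a short elementary proof, valid for every $k$, whose main step is the linear dependence of $k+1$ vectors with $k$ coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer, let $\sigma_k(n)=\sum_{d\mid n}d^k$, and put
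\begin{align*}
\alpha_k:=\sum_{n\geq 1}\frac{\sigma_k(n)}{n!}.
\end{align*}
The problem of showing that $\alpha_k$ is irrational goes back to Erd\H{o}s and Kac, and the cases $k=1,2$ are classical \cite{Erd1952,EK1954}. The case $k=3$ is due to Schlage-Puchta \cite{SP2006} and to Friedlander, Luca, and Stoiciu \cite{FLS2007}. Both papers also deduce the general case from conjectures on prime tuples. Pratt \cite{Pra2023} settled $k=4$, using the linear sieve, Bombieri--Vinogradov theorems for primes and for smooth numbers, and estimates for exponential sums.

We give a new proof of Pratt's theorem. Nothing in it is special to $k=4$, so we state the result in general.

\begin{theorem}\label{thm:main}
The number $\alpha_k$ is irrational for every positive integer $k$. In particular,
\begin{align*}
\alpha_4=\sum_{n\geq 1}\frac{\sigma_4(n)}{n!}
\end{align*}
is irrational.
\end{theorem}

The proof uses the multiplicativity of $\sigma_k$, the infinitude of the primes, Euler's congruence, and linear algebra.

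We claim no priority for the statement. To our recollection, an AI-assisted proof for all $k$, formalized in Lean, was announced in 2026 \cite{Lean2026}. We have not been able to consult it, so the citation and the following description are from memory. That argument expands the tails of the series with error $o(1/n)$, using Stirling numbers. It cancels the large terms by finite differences over an explicit $k$-dimensional grid of pairwise coprime dilations, which are made compatible by the Chinese remainder theorem. It then locates an isolated shift among the surviving terms of order $1/n$, and compares mean values in two arithmetic progressions defined by an auxiliary prime.

We share two ideas with that argument: combining dilated tails so that their large terms cancel, and singling out one surviving term with an auxiliary prime. Combinations of dilated tails appear earlier in the proof by Tao and Ter\"av\"ainen \cite{TT2025} that $\sum_{n\geq 1}\omega(n)2^{-n}$ is irrational.

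The simplification here is that the cancelling combination never has to be constructed. At sufficiently divisible $n$, the main term of \emph{every} shifted tail is a combination of dilates of the same $k$ functions. Dilations commute, so the cancellation follows by counting dimensions. This removes the grid and the system of congruences. Moreover, the terms that survive have order $1$, so an error of $o(1)$ in the tails is enough. The contradiction comes from one explicit sequence of values of $n$, and no mean values are needed.

The argument may be compared with the theorems of S\'ark\"ozy, B\'ezivin, and Bell, Bruin, and Coons, which classify the multiplicative functions satisfying a linear recurrence with constant or polynomial coefficients (see \cite{BBC2012}). Rationality of $\alpha_k$ gives such a recurrence for $\sigma_k(n)/n^k$, but only approximately and modulo one, and we do not use those theorems.

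Section \ref{sec:notation} fixes notation. Section \ref{sec:outline} reduces Theorem \ref{thm:main} to three propositions and proves the first. The other two are proved in sections \ref{sec:elimination} and \ref{sec:limit}.

\section{Notation and background}\label{sec:notation}

The letters $p,q,r$ denote primes, and $a,b,d,m,n$ denote positive integers. The distance from a real number $\theta$ to the nearest integer is $\|\theta\|$. Implied constants may depend on $k$.

We fix $k\geq 2$; the easy case $k=1$ is treated at the end of section \ref{sec:outline}. We work with the multiplicative function
\begin{align*}
f(n):=\frac{\sigma_k(n)}{n^k}=\sum_{d\mid n}\frac{1}{d^k}.
\end{align*}
If $y$ is a positive integer and $n$ has no prime factor $\leq y$, then
\begin{align}\label{eq:rough}
1\leq f(n)\leq 1+\sum_{d>y}\frac{1}{d^2}\leq 1+\frac{1}{y}.
\end{align}
Taking $y=1$ shows that $f(n)\leq 2$ for all $n$.

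\section{Outline of the proof}\label{sec:outline}

As in the earlier papers, we start from Fourier's proof that $e$ is irrational. For $0\leq j<k$, let $P_j(x)\in\mathbb{Z}[x]$ be the quotient in the polynomial division of $(x-j)^k$ by $\prod_{i=j}^{k-1}(x-i)$. Thus $P_j$ has degree $j$, and $P_0=1$. For $n\geq k$ define
\begin{align}\label{eq:T}
T(n):=f(n)+\sum_{j=1}^{k-1}P_j(n)f(n-j).
\end{align}
When $k=4$, for instance,
\begin{align*}
T(n)=f(n)&+(n+2)f(n-1)\\
&+(n^2-3n+3)f(n-2)+(n-3)^3f(n-3).
\end{align*}

\begin{proposition}[An approximate recurrence modulo one]\label{prop:tail}
If $\alpha_k$ is rational, then $\|T(n)\|\to 0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
For large $n$ the number $(n-k)!\,\alpha_k$ is an integer, and hence so is
\begin{align*}
N=(n-k)!\sum_{m>n-k}\frac{m^kf(m)}{m!}.
\end{align*}
For $0\leq j<k$, the term $m=n-j$ contributes
\begin{align*}
\frac{(n-j)^k}{\prod_{i=j}^{k-1}(n-i)}f(n-j)=P_j(n)f(n-j)+O(1/n).
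\end{align*}
A term with $m>n$ contributes at most $2(n-k)!\,m^k/m!$. This bound is $O(1/n)$ when $m=n+1$, and for large $n$ it at least halves each time $m$ increases by one. Hence $N=T(n)+O(1/n)$.
\end{proof}

The terms of \eqref{eq:T} with $j\geq 1$ are unbounded, and their fractional parts are hard to control. The next proposition removes them by an exact identity.

\begin{proposition}[Elimination of the unbounded terms]\label{prop:elimination}
There exist a positive integer $A$, a positive multiple $M$ of $A!$, a finite set $\mathcal{P}$ of primes $\geq k$, and integers $w_{a,p}$ and $c_a$, with $c_1,\ldots,c_A$ not all zero, such that
\begin{align}\label{eq:identity}
\sum_{p\in\mathcal{P}}\sum_{a\leq A}w_{a,p}\,T\Big(\frac{n}{a}+p\Big)=\sum_{a\leq A}c_a\,f\Big(\frac{n}{a}+1\Big)
\end{align}
whenever $M\mid n$.
\end{proposition}

To illustrate, take $k=2$, so that $T(n)=f(n)+(n-1)f(n-1)$. If $72\mid n$, then multiplicativity gives
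\begin{align*}
72\,T(n+3)-180\,T\Big(\frac n2+2\Big)=80\,f\Big(\frac n3+1\Big)-225\,f\Big(\frac n4+1\Big).
\end{align*}

The right-hand side of \eqref{eq:identity} is bounded, and it is easy to steer it away from the integers.

\begin{proposition}[A non-integral limit]\label{prop:limit}
Let $c_1,\ldots,c_A$ be integers, not all zero, and let $M$ be a positive multiple of $A!$. Along some sequence of multiples $n$ of $M$ tending to infinity, the sum $\sum_{a\leq A}c_af(n/a+1)$ converges to a limit which is not an integer.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:elimination} and \ref{prop:limit}]
Suppose that $k\geq 2$ and that $\alpha_k$ is rational. The $w_{a,p}$ are fixed integers, so by Proposition \ref{prop:tail} the distance from the left-hand side of \eqref{eq:identity} to $\mathbb{Z}$ tends to zero as $n\to\infty$ through the multiples of $M$. This contradicts Proposition \ref{prop:limit}.

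If $\alpha_1$ were rational, then $(p-1)!\sum_{m\geq p}\sigma_1(m)/m!$ would be an integer for every large prime $p$. The first term is $1+1/p$. The others are positive and have sum $O((\log p)/p)$, since $\sigma_1(m)\leq m(1+\log m)$. This integer would therefore lie strictly between $1$ and $2$.
\end{proof}

\section{Linear algebra with dilations--the proof of Proposition \ref{prop:elimination}}\label{sec:elimination}

We keep track of dilations through Bohr's correspondence between Dirichlet convolution and multiplication of polynomials. Let
\begin{align*}
R=\mathbb{Q}[X_2,X_3,X_5,\ldots]
\end{align*}
be the polynomial ring with one variable for each prime. For $a=\prod_p p^{e_p}$ write $X_a=\prod_p X_p^{e_p}$. Then $X_1,X_2,X_3,X_4,\ldots$ are the distinct monomials of $R$, and $X_aX_b=X_{ab}$. For $\lambda=\sum_a w_aX_a\in R$ and a real function $F$ on the positive integers, put
\begin{align*}
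(\lambda*F)(n)=\sum_{a\mid n}w_aF(n/a).
\end{align*}
This operation is bilinear and satisfies $\lambda*(\mu*F)=(\lambda\mu)*F$.

\begin{proof}[Proof of Proposition \ref{prop:elimination}]
We first express the shifts of $T$ in terms of the $k$ functions
\begin{align*}
g_i(n)=n^if(n+1),\qquad 0\leq i<k.
\end{align*}
If $b^2\mid n$, then $n+b$ is the product of the coprime integers $b$ and $n/b+1$. (This standard factorization also underlies the conditional arguments of \cite{FLS2007,SP2006}.) Therefore
\begin{align}\label{eq:shift}
n^if(n+b)=b^if(b)\,g_i(n/b)=b^if(b)\,(X_b*g_i)(n).
\end{align}
Let $p\geq k$ be prime, and expand $P_j(x+p)=\sum_{i=0}^{k-1}\gamma_{i,j}(p)x^i$. By \eqref{eq:T} and \eqref{eq:shift}, whenever $(p!)^2\mid n$ we have
\begin{align}\label{eq:expansion}
T(n+p)=f(p)\,(X_p*g_0)(n)+\sum_{i=0}^{k-1}(u_{p,i}*g_i)(n),
\end{align}
where
\begin{align*}
u_{p,i}=\sum_{j=1}^{k-1}\gamma_{i,j}(p)\,(p-j)^if(p-j)\,X_{p-j}\in R.
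\end{align*}
All we need to know about the vector $\mathbf{u}_p=(u_{p,0},\ldots,u_{p,k-1})\in R^k$ is that it involves only variables indexed by primes smaller than $p$.

Take any set $\mathcal{P}$ of $k+1$ primes $\geq k$. The $k+1$ vectors $\mathbf{u}_p$, $p\in\mathcal{P}$, are linearly dependent over the field of fractions of $R$. Clearing denominators gives $\lambda_p\in R$, not all zero, with
\begin{align}\label{eq:dependence}
\sum_{p\in\mathcal{P}}\lambda_p\mathbf{u}_p=0.
\end{align}
Let $r$ be the largest prime in $\mathcal{P}$ with $\lambda_r\neq 0$, and delete the larger primes from $\mathcal{P}$. None of the remaining $\mathbf{u}_p$ involves $X_r$. View \eqref{eq:dependence} as an identity of polynomials in $X_r$, and take the coefficient of a power $X_r^e$, $e\geq 0$, that occurs in $\lambda_r$. In this way we may assume that no $\lambda_p$ involves $X_r$, while still $\lambda_r\neq 0$. Then
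\begin{align*}
\Lambda:=\sum_{p\in\mathcal{P}}f(p)\lambda_pX_p
\end{align*}
is non-zero, because the coefficient of $X_r$ in it is $f(r)\lambda_r$.

After multiplying all the $\lambda_p$ by a suitable positive integer, we may write
\begin{align*}
\lambda_p=\sum_{a\leq A}w_{a,p}X_a,\qquad \Lambda=\sum_{a\leq A}c_aX_a
\end{align*}
for some $A$, with integer coefficients and with the $c_a$ not all zero. Put $M=A!\,(r!)^2$. If $M\mid n$, then \eqref{eq:expansion} holds with $n/a$ in place of $n$, for all $a\leq A$ and $p\in\mathcal{P}$. Multiplying by $w_{a,p}$ and summing, we obtain
\begin{align*}
\sum_{p\in\mathcal{P}}\sum_{a\leq A}w_{a,p}\,T\Big(\frac na+p\Big)
=(\Lambda*g_0)(n)+\sum_{i=0}^{k-1}\Big(\Big(\sum_{p\in\mathcal{P}}\lambda_pu_{p,i}\Big)*g_i\Big)(n).
\end{align*}
The sum over $i$ vanishes by \eqref{eq:dependence}, and $(\Lambda*g_0)(n)$ is the right-hand side of \eqref{eq:identity}.
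\end{proof}

\section{Powers of a large prime--the proof of Proposition \ref{prop:limit}}\label{sec:limit}

We make one of the numbers $n/a+1$ a power of a fixed prime, and keep the others free of small prime factors.

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Choose $b\leq A$ with $c_b\neq 0$, fix a prime $q>\max(M,|c_b|)$, and put
\begin{align*}
n_m=b\,(q^{m!}-1).
\end{align*}
By Euler's congruence, any fixed positive integer coprime to $q$ divides $n_m$ for all large $m$. In particular, $M\mid n_m$ for all large $m$.

Since $n_m/b+1=q^{m!}$, as $m\to\infty$ we have
\begin{align*}
f\Big(\frac{n_m}{b}+1\Big)\longrightarrow\sum_{i\geq 0}q^{-ik}=1+\frac{1}{q^k-1}.
\end{align*}
Now let $a\leq A$ with $a\neq b$. As $q>A$, we have $n_m+a\equiv a-b\not\equiv 0\pmod q$, so $q$ does not divide $n_m/a+1$. For any fixed prime $p\neq q$ and all large $m$ we have $ap\mid n_m$, so $p$ does not divide $n_m/a+1$ either. Hence $f(n_m/a+1)\to 1$ by \eqref{eq:rough}. It follows that
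\begin{align*}
\sum_{a\leq A}c_a\,f\Big(\frac{n_m}{a}+1\Big)\longrightarrow\sum_{a\leq A}c_a+\frac{c_b}{q^k-1}.
\end{align*}
The limit is not an integer, because $0<|c_b|<q<q^k-1$.
\end{proof}

\begin{thebibliography}{Lean26}

\bibitem[BBC12]{BBC2012}
J.~P. Bell, N.~Bruin, and M.~Coons, \emph{Transcendence of generating functions whose coefficients are multiplicative}, Trans. Amer. Math. Soc. \textbf{364} (2012), 933--959; arXiv:1003.2221.

\bibitem[EK54]{EK1954}
P.~Erd\H{o}s and M.~Kac, \emph{Problem 4518}, Amer. Math. Monthly \textbf{61} (1954), 264.

\bibitem[Erd52]{Erd1952}
P.~Erd\H{o}s, \emph{Problem 4493}, Amer. Math. Monthly \textbf{59} (1952), 412.

\bibitem[FLS07]{FLS2007}
J.~B. Friedlander, F.~Luca, and M.~Stoiciu, \emph{On the irrationality of a divisor function series}, Integers \textbf{7} (2007), \#A31.

\bibitem[Lean26]{Lean2026}
\emph{Erdos252}, pseudonymous Lean development on Erd\H{o}s Problem 252, GitHub, 2026. Cited from memory; details not verified.

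\bibitem[Pra23]{Pra2023}
K.~Pratt, \emph{The irrationality of a divisor function series of Erd\H{o}s and Kac}, Acta Arith. \textbf{211} (2023), 193--228; arXiv:2209.11124.

\bibitem[SP06]{SP2006}
J.-C. Schlage-Puchta, \emph{The irrationality of a number theoretical series}, Ramanujan J. \textbf{12} (2006), 455--460; arXiv:1105.1452.

\bibitem[TT25]{TT2025}
T.~Tao and J.~Ter\"av\"ainen, \emph{Quantitative correlations and some problems on prime factors of consecutive integers}, preprint, 2025; arXiv:2512.01739.

\end{thebibliography}

\end{document}
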